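\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Prym varieties for Weyl groups]{Polarizations of Prym varieties for Weyl groups with arbitrary ramification}
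\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Galois covering of curves $Z \ra X$ with an irreducible Weyl group and a nonzero weight $\la$ determine an abelian subvariety $P_\la$ of the Jacobian of $Z/\Stab(\la)$. Lange and Pauly found the type of its induced polarization for \'etale coverings and certain minuscule and quasi-minuscule weights. We determine the type for every Weyl group, every weight and every covering, with no condition on the local monodromies. It is given by the homology of two explicit complexes, up to a correction at the prime $2$ in at most two entries, which we also determine. In general the type is not a function of the genus and the ramification data. The proof uses integral parabolic cohomology, and part of it applies to any finite group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prym varieties for Weyl groups}

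Let $W$ be an irreducible Weyl group of rank $r$, and let $V$ be its reflection representation over $\QQ$, with a positive definite invariant form $(\,,)$. Let $\pi: Z \ra X$ be a Galois covering of connected smooth complex projective curves with group $W$. We write $g$ for the genus of $X$ and $w_1,\ldots,w_t \in W$ for the local monodromies at the $t \geq 0$ branch points, and we put $V_i = (1-w_i)V$. For $0 \neq \la \in V$ let
$$ H = \Stab(\la), \qquad Y = Z/H, \qquad q = \frac{[W:H]\,(\la,\la)}{r}. $$
A general fibre of $Y \ra X$ is a copy of the orbit $W\la$. The matrix of scalar products of this orbit defines a correspondence on $Y$, the Schur correspondence, whose image is the Prym variety
$$ P_\la \subset \Jac(Y). $$
Kanev's correspondence gives the same subvariety \cite[section 3.5]{LP}. We ask for the type of the restriction $L_Y|P_\la$ of the principal polarization $L_Y$ of $\Jac(Y)$.

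\subsection{Earlier work}

Lange and Pauly \cite[Theorem 8.1]{LP} answer this question under five hypotheses: $\pi$ is \'etale, $q$ is the Dynkin index of $\la$, the orbit of $\la$ generates the weight lattice, $\la$ is minuscule or quasi-minuscule, and $\Jac(X) \ra \Jac(Y)$ is injective. Using the abelianization of principal bundles, they show that $L_Y|P_\la$ is then $q$ times a polarization with kernel $(\ZZ/m)^{2g}$, for an explicit $m$. They suggest that a similar statement holds for simple ramification, that is, when the $w_i$ are reflections.

Over $X = \PP^1$, Kanev \cite{K} obtained Prym-Tyurin varieties from simply ramified coverings of type ADE. Lange and Rojas \cite{LR} and Carocca, Lange, Rodr\'iguez and Rojas \cite{CLRR} admit other local monodromies, provided that the correspondence has no fixed points. Kanev and Lange \cite{KL} found the type for the spin weight of $B_3$ and simple ramification, and Pandey \cite{P} studied the isogenies between the different $P_\la$. Ordinary Prym varieties are treated in \cite{Mu} for double coverings and in \cite{LMN} in general. For one given covering the type can be computed by machine from the action of the group on homology, see \cite{RR}.

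\subsection{The lattice generated by the weight}

Let $\La = \ZZ[W]\la$ and let $\La^*$ be the dual lattice. We scale the form as in Lemma \ref{norm}. Then
$$ Q \subset \La \subset Q^*, $$
where $Q$ is the root lattice of $W$ in type ADE, and the root lattice of $D_n$, $D_4$, $A_2$ in the types $B_n = C_n$, $F_4$, $G_2$ respectively. We count $A_1$ as $B_1$, with $Q = 2\ZZ$, so ``type ADE'' will always mean rank at least $2$. Put $A = Q^*/Q$ and consider the finite abelian groups
$$
C_+ = \Big(\frac{\La}{\La\cap\La^*}\Big)^{2g} \oplus \bigoplus_{i=1}^t \frac{(1-w_i)\La}{\La^*\cap(1-w_i)\La},
\qquad
C_- = \Big(\frac{\La^*}{\La\cap\La^*}\Big)^{2g} \oplus \bigoplus_{i=1}^t \frac{\La^*\cap V_i}{\La^*\cap(1-w_i)\La}.
$$
They are the middle terms of two explicit complexes $Q^* \ra C_\pm \ra A$ (section 4.2), whose middle homology groups we call $K_\pm$.

\subsection{The polarization on $P_\la$}

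Let
$$ \Delta_\la = \ker\big( H^1(W,V/\La^*) \ra \Hom(H,\QQ/\ZZ) \big), $$
where a cocycle is restricted to $H$ and paired with $\la$. This group is independent of the covering. It has order $1$, $2$ or $4$ and is listed in Corollary \ref{delta}. We write $\num$ and $\den$ for numerator and denominator.

\bigskip
\noindent
{\bf Main Theorem.} {\em
Let $\pi$ be any $W$-Galois covering and $\la$ any nonzero weight, and let $f = \dim P_\la = (g-1)r + \frac12\sum \dim V_i$. There are unique positive rational numbers $m_1,\ldots,m_f$ with $m_{j+1}/m_j \in \ZZ$ and
$$ K_+ \cong \bigoplus_j (\ZZ/\num m_j)^2, \qquad K_- \cong \bigoplus_j (\ZZ/\den m_j)^2. $$
\begin{enumerate}
\item If $\Delta_\la = 0$, then $L_Y|P_\la$ has type $(qm_1,\ldots,qm_f)$. This applies to all weights in the types $A_{2n}$, $E_6$, $E_8$, $F_4$, $G_2$. It also applies to all fundamental weights except $\varpi_n$ in the types $B_n$, $C_n$ with $n \geq 3$ odd.
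\item In general the type differs from $(qm_1,\ldots,qm_f)$ only at the prime $2$. At most two of the $2$-adic valuations drop by $1$, or one of them drops by $2$. Theorem \ref{maintheo} determines which ones drop.
\end{enumerate}}

\bigskip

The table below evaluates $K_\pm$. In it $t_j$ is the number of $w_i$ acting on $A$ with order $j$, and $k$ is the total number of negative cycles of the signed permutations $w_i$. Further,
$$ B(w) = \frac{Q\cap(1-w)V}{Q\cap(1-w)Q^*}, \qquad
\cH = \frac{\{(x_i) \in \bigoplus_i (\La^*\cap V_i)/(1-w_i)\La \ : \ \sum x_i \in Q\}}{\{((1-w_i)v)_i \ : \ v \in Q^*\}}. $$

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
type of $W$ & $\La$ & $K_+$ & $K_-$ \\ \hline\hline
ADE & any & $(\La/\La\cap\La^*)^{2g}$ & $(\La^*/\La\cap\La^*)^{2g}\oplus\cH$ \\ \hline
ADE & $Q^*$ & $A^{2g}$ & $\bigoplus B(w_i)$ \\ \hline
$B_n$, $n \geq 1$ & $\ZZ^n$ & $0$ & $(\ZZ/2)^{\max(k-2,0)}$ \\ \hline
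$B_n$, $n \geq 3$, $t_2 > 0$ & $Q^*$ & $A^{2g}\oplus(\ZZ/2)^{t_2-2}$ & $\bigoplus B(w_i)$ \\ \hline
$B_n$, $n \geq 3$, $t_2 = 0$ & $Q^*$ & $A^{2g-2}\oplus(\ZZ/2)^{2}$ & $\bigoplus B(w_i)$ \\ \hline
$B_n$, $n \geq 3$ & $Q$ & $0$ & homology of \eqref{adjoint} \\ \hline
$F_4$ & $Q^*$ & $(\ZZ/2)^{4g-4+t_2+2t_3}$ & $\bigoplus B(w_i)$ \\ \hline
$G_2$ & $Q^*$ & $(\ZZ/3)^{2g-2+t_2}$ & $\bigoplus B(w_i)$ \\ \hline
\end{tabular}
\end{center}

\bigskip

The cases of \cite{LP} belong to the second row, with $t=0$. For these weights the conclusion of \cite{LP} extends to a ramified covering exactly when all $B(w_i)$ vanish (Corollary \ref{corLP}). This holds for reflections and throughout type $A_n$, but not in general. For example, take $E_8$ and $\la = \varpi_8$, so that $q = 60$. A single branch point with monodromy of order $5$ without fixed vectors gives the type $(12,60,\ldots,60)$.

The correction in (2) is not a sum of local terms. For $W(B_3)$ and $\la = (2,1,0)$, \'etale coverings of the same curve give both $(40,\ldots,40)$ and $(20,40,\ldots,40)$, according to the value of a Weil pairing (Remark \ref{weil}).

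Since $L_Y|P_\la$ need not be divisible by $q$, the method of \cite{LP} is not available. We identify $H_1(P_\la,\QQ)$ with the parabolic cohomology of the local system $V$. It contains a lattice $N$ defined by $\La^*$, whose dual $N^*$ is defined by $\La$, and the groups $K_\pm$ measure the relative position of the two. The lattice of $P_\la$ contains $N$, with quotient a subgroup of $\Delta_\la$. The idea of describing such Prym varieties by local systems of lattices and Poincar\'e duality is not new; see Donagi and Pantev \cite{DP} for cameral covers.

\bigskip

Section 2 is about symplectic lattices. Section 3 describes the lattice of $P_\la$ for an arbitrary finite group, and gives in that generality a formula of Chevalley-Weil type for the polarization at suitable primes (Theorem \ref{general}). Section 4 identifies the groups $K_\pm$ and Section 5 derives the table. The group $\Delta_\la$ is computed in Section 6, and Section 7 completes the proof. All actions on vector spaces are left actions, and roots and weights are numbered as in \cite{Bo}.

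\section{Types of symplectic lattices}

Let $N$ be a lattice in a $\QQ$-vector space of dimension $2f$ with a nondegenerate alternating form $\omega$, and let $N^*$ be its dual. We do not assume that $\omega$ is integral on $N$. The lattice $N$ is an orthogonal sum of planes $\langle y_j,y_j'\rangle$ with $\omega(y_j,y_j') = m_j > 0$ and $m_{j+1}/m_j \in \ZZ$. We call $(m_1,\ldots,m_f)$ the {\em type} of $N$ and the valuations $v_p(m_j)$ its {\em $p$-exponents}. The $p$-exponents can be read off from any orthogonal decomposition of $N\otimes\ZZ_{(p)}$ into planes, and together they determine the type.

\begin{lem} \label{type}
We have
$$ (N+N^*)/N \cong \bigoplus_j(\ZZ/\num m_j)^2, \qquad (N+N^*)/N^* \cong \bigoplus_j(\ZZ/\den m_j)^2. $$
These two groups and $f$ determine the type.
\end{lem}

\begin{proof}
The dual of the $j$-th plane is $m_j^{-1}$ times that plane, which gives the isomorphisms. The numerators form an increasing chain of divisors and the denominators a decreasing one, so both are determined by the groups.
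\end{proof}

Now let $N \subset N' \subset \frac12 N$, where $\Xi = N'/N$ has order at most $4$. Only the $2$-exponents of $N$ and $N'$ can differ, so for the rest of this section we tensor with $\ZZ_{(2)}$. For $0 \neq \xi \in \Xi$ let $\nu(\xi)$ be the largest integer $\nu$ such that $\xi$ has a representative $x$ with $2x \in 2^\nu N^*$. A representative attaining the maximum is called {\em optimal}.

\begin{prop} \label{over}
Choose a basis of $\Xi$ containing an element at which $\nu$ is maximal.
\begin{enumerate}
\item Suppose that the basis consists of $\xi_1,\xi_2$ with $\nu(\xi_1) = \nu(\xi_2) = \nu$, and that $v_2(\omega(x_1,x_2)) = \nu-2$ for chosen optimal representatives. Then, in passing from $N$ to $N'$, one $2$-exponent $\nu$ is replaced by $\nu-2$.
\item Otherwise, for each basis element $\xi$, one $2$-exponent of $N$ equal to $\nu(\xi)$ is replaced by $\nu(\xi)-1$. Different basis elements affect different entries.
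\end{enumerate}
The remaining exponents are unchanged.
\end{prop}

\begin{proof}
If $y,y' \in N\cap 2^\nu N^*$ and $v_2(\omega(y,y')) = \nu$, then the orthogonal projection onto their span maps $N$ into $\langle y,y'\rangle$. So this plane is an orthogonal summand of $N$. Taking $y = 2x_1$ and $y' = 2x_2$ proves (1).

For (2), write $N$ as an orthogonal sum of lattices $N_e$ on which $2^{-e}\omega$ is unimodular. Let $x$ be optimal for $\xi$ and put $y = 2x$, $\nu = \nu(\xi)$. Then
$$ y \in N\cap 2^\nu N^* = \bigoplus_{e<\nu}2^{\nu-e}N_e \oplus \bigoplus_{e\geq\nu}N_e. $$
The component of $y$ in $N_\nu$ does not lie in $2N_\nu$, for otherwise $y \in 2N + 2^{\nu+1}N^*$. Hence there is $y' \in N_\nu$ with $\omega(y,y') = 2^\nu$, and
$$ N = \langle y,y'\rangle \perp N'', \qquad N + \langle x\rangle = \langle y/2,y'\rangle\perp N''. $$
This settles the case $|\Xi| = 2$.

If $|\Xi| = 4$, let $\nu(\xi_2)$ be maximal and make this splitting for $\xi = \xi_1$. Write $2x_2 = ay+by'+y''$ with $y'' \in N''$. As we are not in case (1), $v_2(\omega(y,2x_2)) > \nu(\xi_1)$, so $b$ is even. Thus
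$$ N' = \langle y/2,y'\rangle\perp(N''+\langle y''/2\rangle). $$
The vector $y''/2$ represents $\xi_2$ or $\xi_1+\xi_2$, and $y'' \in 2^{\nu(\xi_2)}N^*$. By maximality of $\nu(\xi_2)$ it is optimal for $N$, hence also for $N''$. Now apply the case of order $2$ to $N''$.
\end{proof}

\section{The Prym variety and parabolic cohomology}

In this section $W$ may be any finite group and $V$ any nontrivial absolutely irreducible representation of $W$ over $\QQ$, of dimension $r$. The definitions of $P_\la$, $q$, $\La$ and $\Delta_\la$ remain the same. Let $I \subset \ZZ[W]$ be the augmentation ideal.

\subsection{Parabolic cocycles}

Let $\Sigma$ be the complement in $X$ of small open discs around the branch points. The covering corresponds to a surjection $\rho: \Pi \ra W$ with $\rho(c_i) = w_i$, where
$$ \Pi = \pi_1(\Sigma) = \Big\langle a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_t \ \Big|\ \prod_j[a_j,b_j]\prod_i c_i \Big\rangle. $$
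Put $C = V^{2g}\oplus\bigoplus_i V_i$. We regard $x \in C$ as the cocycle on the free group whose values on the generators are the components of $x$. Let $\partial x \in V$ be its value on the relator, and let $\delta v \in C$ be the coboundary $\gamma\mapsto(\gamma-1)v$. Then
$$ E = \ker\partial/\delta V = \ker\big(H^1(\Sigma,V)\ra H^1(\partial\Sigma,V)\big) $$
is the parabolic cohomology of $V$. It is also the image of $H^1(\Sigma,\partial\Sigma;V)$, so the cup product defines a nondegenerate alternating form $\omega$ on $E$.

We recall the standard formula for $\omega$; see \cite{GHJW}, and \cite[Theorem 2.5]{DW} for $g=0$. Let $y_1,\ldots,y_{4g+t}$ be the letters of the relator, put $p_l = y_1\cdots y_l$, and write $x(c_i) = (w_i-1)u_i$. Up to a global sign,
\begin{equation} \label{cup}
\begin{split}
\omega(x,x') = {}& \sum_l \big(x(p_{l-1}),\,p_{l-1}x'(y_l)\big) - \sum_i\big(u_i,x'(c_i)\big) \\
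& + \sum_j\Big[\big(x(a_j),x'(a_j)\big)+\big(x(b_j),x'(b_j)\big)\Big].
\end{split}
\end{equation}
This is the value of the relative cup product on the chain $\sum[p_{l-1}|y_l]-\sum([a_j|a_j^{-1}]+[b_j|b_j^{-1}])$, which has boundary $\sum[c_i]$ and represents the fundamental class. The right hand side does not depend on the choice of the $u_i$. We use it to define $\omega$ as a bilinear form on all of $C$.

\subsection{Lattices of cocycles}

An {\em admissible lattice} consists of a $W$-stable lattice $M \subset V$ and a lattice
$$ G = M^{2g}\oplus\bigoplus_i M_i \subset C \qquad\text{with}\qquad (1-w_i)M \subset M_i \subset M\cap V_i. $$
Componentwise sums and intersections of admissible lattices are admissible. Let $[G] \subset E$ be the image of $G\cap\ker\partial$.

\begin{lem} \label{image}
For an admissible lattice, $\partial G = IM+\sum_i M_i$.
\end{lem}

\begin{proof}
The vector $\partial x$ is the sum of the values of $x$ on the factors $[a_j,b_j]$ and $c_i$ of the relator, each transformed by the product of the preceding factors. Moreover
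\begin{equation} \label{comm}
x([a,b]) = (1-aba^{-1})\,x(a)+(a-[a,b])\,x(b).
\end{equation}
This gives the inclusion $\subset$.

The $\gamma \in \Pi$ with $(\gamma-1)M\subset\partial G$ form a subgroup $\Gamma$. We go through the factors from left to right, assuming that all earlier generators lie in $\Gamma$. Then the value of any $x \in G$ on the next factor lies in $\partial G$. If this factor is $[a,b]$, then \eqref{comm} shows that $\Gamma$ contains $u = aba^{-1}$ and $[a,b]a^{-1} = ua^{-1}u^{-1}$, hence $a$ and $b$. If it is $c_i$, then $M_i\subset\partial G$, hence $c_i \in \Gamma$. In the end $\Gamma = \Pi$, which gives the other inclusion.
\end{proof}

In particular $\partial: C \ra V$ is surjective. As $\delta$ is injective, $\dim E = (2g-2)r+\sum\dim V_i$. We shall use the two admissible lattices
$$ F = (\La^*)^{2g}\oplus\bigoplus_i(\La^*\cap V_i), \qquad F' = \La^{2g}\oplus\bigoplus_i(1-w_i)\La, $$
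and we put $N = [F]$.

\begin{lem} \label{dual}
The dual of $N$ with respect to $\omega$ is $N^* = [F']$.
\end{lem}

\begin{proof}
By Poincar\'e-Lefschetz duality, $H^1(\Sigma,\La^*)$ and $H^1(\Sigma,\partial\Sigma;\La)$ are dual lattices modulo torsion. Now $N$ is the intersection of the first of these lattices with the subspace $E$. So every homomorphism $N\ra\ZZ$ extends to it, and $N^*$ is the image of $H^1(\Sigma,\partial\Sigma;\La)$ in $E$. By the exact sequence of the pair, this image consists of the classes of $\La$-valued cocycles which restrict to zero in $H^1(\partial\Sigma,\La)$. These are the cocycles in $F'$.
\end{proof}

\subsection{The lattice of $P_\la$}

\begin{prop} \label{lattice}
The lattice $H_1(P_\la,\ZZ)$, with the Riemann form of $L_Y|P_\la$, is isomorphic to $(N_\la,q\omega)$, where
$$ N_\la = \{[x]\in E \ : \ (\la,x(\gamma))\in\ZZ \text{ for all } \gamma\in\rho^{-1}(H)\}. $$
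We have $N\subset N_\la$. Reduction modulo $\La^*$ identifies $\Xi = N_\la/N$ with the group of those classes in $\Delta_\la$ whose inflation to $\Pi$ is the reduction of a cocycle in $C$.
\end{prop}

\begin{proof}
Let $\Sigma_Y\subset Y$ be the preimage of $\Sigma$. The direct image of $\QQ$ under $\Sigma_Y\ra\Sigma$ is the local system $\QQ^{W\la}$. Therefore $H^1(Y,\QQ)$ is the parabolic cohomology of $\QQ^{W\la}$, and its cup product comes from the standard scalar product. Consider
$$ \iota: V\ra\QQ^{W\la}, \qquad v\mapsto\big((v,\mu)\big)_{\mu\in W\la}. $$
By Schur's lemma $\iota^t\iota$ is a scalar, and its trace shows that the scalar is $q$. So $\iota$ multiplies the form by $q$, and the matrix $\iota\iota^t = ((\mu,\mu'))$ of the Schur correspondence is $q$ times the projector onto $\iota(V)$. Identifying the lattice of $\Jac(Y)$ with $H^1(Y,\ZZ)$, we get $H_1(P_\la,\ZZ) = \iota(E)\cap H^1(Y,\ZZ)$ with the form $q\omega$.

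A class on $Y$ is integral if and only if it is integral on $\pi_1(\Sigma_Y) = \rho^{-1}(H)$, because this group surjects onto $\pi_1(Y)$. By Shapiro's lemma $\iota[x]$ is the homomorphism $\gamma\mapsto(\la,x(\gamma))$ on $\rho^{-1}(H)$. This proves the first assertion, and clearly $N\subset N_\la$.

Let $[x]\in N_\la$ and $\gamma\in\ker\rho$. For all $\eta\in\Pi$ we have $(\la,\eta\, x(\gamma)) = (\la,x(\eta\gamma\eta^{-1}))\in\ZZ$, so $x(\gamma)\in\La^*$. Hence $x$ modulo $\La^*$ is a cocycle on $W$, and its class lies in $\Delta_\la$. Conversely, a cocycle in $C$ with such a reduction defines an element of $N_\la$. Finally the reduction is a coboundary if and only if $x\in F+\delta V$, that is, $[x]\in N$.
\end{proof}

\subsection{A formula for arbitrary finite groups}

Fix a prime $p$. For lattices $M,M'$ in the same space, choose a basis $(y_j)$ of $M'\otimes\ZZ_{(p)}$ such that $(p^{e_j}y_j)$ is a basis of $M\otimes\ZZ_{(p)}$, and put $\tau_p(M,M') = \sum_j T^{e_j}\in\ZZ[T^{\pm1}]$.

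\begin{thm} \label{general}
Suppose that $\La/p\La$ has no trivial composition factor and that $p$ does not divide $|\Delta_\la|$. Then, for every $W$-Galois covering, the type $(d_1,\ldots,d_f)$ of $L_Y|P_\la$ satisfies
$$ 2\sum_j T^{v_p(d_j/q)} = (2g-2)\,\tau_p(\La^*,\La)+\sum_i\tau_p\big(\La^*\cap V_i,\,(1-w_i)\La\big). $$
\end{thm}

\begin{proof}
We tensor with $\ZZ_{(p)}$. Then $N_\la = N$, and the left hand side is $\tau_p(N,N^*)$. All stable lattices $M$ have the same composition factors modulo $p$, so $IM = M$ and $(V/M)^W = 0$. By Lemma \ref{image}, for admissible $G$ the complex $0\ra M\ra G\ra M\ra0$ given by $\delta$ and $\partial$ has homology $[G]$ in the middle and is exact elsewhere.

The short exact sequence of the complexes of $G\cap G'$, $G\oplus G'$ and $G+G'$ now gives $[G\cap G'] = [G]\cap[G']$. Apply this to $F$ and $p^lF'$ for $l\in\ZZ$, and let $\ell_l(M,M')$ be the length of $M/(M\cap p^lM')$. Comparing the complexes of $F \cap p^lF'$ and $F$, we obtain
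$$ \ell_l(N,N^*) = (2g-2)\,\ell_l(\La^*,\La)+\sum_i\ell_l\big(\La^*\cap V_i,(1-w_i)\La\big). $$
Since $\ell_l(M,M') = \sum_j\max(l-e_j,0)$, the coefficient of $T^l$ in $\tau_p$ is $\ell_{l+1}-2\ell_l+\ell_{l-1}$. The formula follows.
\end{proof}

Both hypotheses hold, for instance, if $V$ is not in the principal $p$-block. For Weyl groups we shall dispense with them.

\section{The groups $K_+$ and $K_-$}

\subsection{Normalization}

From now on $W$ is an irreducible Weyl group and $V$ its reflection representation. In type $B_n$, $n\geq1$, we view $W$ as the group of signed permutations of an orthonormal basis $e_1,\ldots,e_n$, and put
$$ Q = \{v\in\ZZ^n : \textstyle\sum v_j \text{ even}\}, \qquad h = (\tfrac12,\ldots,\tfrac12), \qquad Q^* = \ZZ^n+\ZZ h. $$
Let $\sigma: W\ra\ZZ/2$ count the sign changes. Then $(1-w)h\equiv\sigma(w)e_1$ modulo $Q$.

\begin{lem} \label{norm}
The form on $V$ can be scaled so that the following holds.
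\begin{enumerate}
\item In the types $B_1$ and $B_2$ we have $\La = \ZZ^n$, in suitable coordinates.
\item In all other types there is an irreducible root system $R$ in $V$, with all roots of square length $2$ and with root lattice $Q$, such that $W(R)\subset W\subset\Aut(R)$ and $Q\subset\La\subset Q^*$. In type ADE, $W = W(R)$ and $\La/Q$ is cyclic, generated by $\la$. In type $B_n$, $R = D_n$ and $\La$ is $Q$, $\ZZ^n$ or $Q^*$. In the types $F_4$ and $G_2$, $R$ is $D_4$ and $A_2$ respectively, and $\La = Q^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The case $B_1$ is clear. For $B_2$ a rotation of order $4$ makes $\La$ a free $\ZZ[\sqrt{-1}]$-module of rank $1$. So $\La$ is a square lattice and $W$ is its automorphism group.

(2) Some conjugacy class of reflections generates a normal subgroup $W'$ of the type stated for $R$. For $s$ in this class let $\pm\alpha_s$ generate $\La\cap(1-s)V$. These vectors are permuted transitively by $W$, and we scale so that $(\alpha_s,\alpha_s) = 2$. They form a root system $R$ with $W(R) = W'$ and $Q\subset\La$. For $\mu\in\La$ we have $(\mu,\alpha_s)\alpha_s = (1-s)\mu\in\ZZ\alpha_s$, so $\La\subset Q^*$.

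As $W'$ acts trivially on $A$, the assertion for type ADE follows. In type $B_n$ the only proper nonzero stable subgroup of $A$ is $\ZZ^n/Q$. In the types $F_4$ and $G_2$ there is none, so $\La$ is $Q$ or $Q^*$. Here both classes of reflections may be used. If the first gives $\La = Q$, the roots of the second are the vectors of $Q$ of square length $4$, respectively $6$. They span the proper sublattice $2Q^*$, respectively $3Q^*$, so $\La$ is the weight lattice for the second choice.
\end{proof}

For a fundamental weight in type ADE this is the usual normalization, and for the weights of \cite{LP} the number $q$ is their exponent $q_\la$. In case (2) we have $IQ = Q$, because every root $\alpha$ equals $(s_\alpha-1)\beta$ for a root $\beta$ with $(\alpha,\beta) = -1$.

\subsection{The two complexes}

\begin{lem} \label{facts}
{\em (a)} $\partial(F\cap F') = Q$.

{\em (b)} If $\delta v\in F+F'$, then $v\in Q^*$.

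{\em (c)} $\delta Q^*$ is contained in $F$ or in $F'$.
\end{lem}

\begin{proof}
In type ADE, and also if $\La = \ZZ^n$, we have $I\La = I(\La\cap\La^*) = Q$. In the other cases $\La\cap\La^* = Q = IQ$. So we always have $I(\La\cap\La^*) = Q$ and $\La^*\cap(1-w_i)\La\subset Q$, and (a) follows from Lemma \ref{image}.

In (b) we get $Iv\subset\La+\La^*$. This says that $v$ pairs integrally with $I(\La\cap\La^*) = Q$.

For (c), if $\La = Q^*$ then $\delta Q^*\subset F'$. In all other cases $IQ^*\subset\La^*$, so $\delta Q^*\subset F$.
\end{proof}

The groups $C_\pm$ of the introduction are
$$ C_+ = F'/(F\cap F') = (F+F')/F, \qquad C_- = F/(F\cap F') = (F+F')/F'. $$
By (a), the restrictions of $\partial$ to $F'$ and $F$ induce maps $C_\pm\ra A$. By (c) we obtain complexes
$$ Q^*\xrightarrow{\ \delta\ }C_\pm\xrightarrow{\ \partial\ }A, $$
and we define $K_\pm = \ker\partial/\delta Q^*$.

\begin{thm} \label{K}
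We have $K_+\cong(N+N^*)/N$ and $K_-\cong(N+N^*)/N^*$.
\end{thm}

\begin{proof}
By Lemma \ref{facts}(a), an element $x\in F$ with $\partial x\in Q$ is congruent to a cocycle modulo $F\cap F'$. So $F\cap\ker\partial$ surjects onto $K_-$, and the kernel consists of its elements in $F'+\delta Q^*$. It also surjects onto $(N+N^*)/N^*$, and by Lemma \ref{dual} the kernel consists of its elements in $F'+\delta V$. The two kernels agree by Lemma \ref{facts}(b). For $K_+$ interchange $F$ and $F'$.
\end{proof}

\section{Examples}

\subsection{Proof of the table}

{\em Type ADE.} Here $IQ^* = Q$, so $\partial x\equiv\sum x(c_i)$ modulo $Q$ if $x$ has values in $Q^*$. Since $(1-w_i)\La\subset Q\subset\La^*$, the local summands of $C_+$ vanish, and so do both maps of its complex. In $C_-$ the first summand is killed by $\partial$, and $\delta$ has no component in it. The local summands give $\cH$.

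\medskip

{\em The case $\La = Q^*$.} Here $\partial F\subset Q$ and $\delta Q^*\subset F'$, so $K_- = C_- = \bigoplus B(w_i)$. The group $K_+$ is the homology of
\begin{equation} \label{plus}
A\ra A^{2g}\oplus\bigoplus_i(1-w_i)A\ra A.
\end{equation}
For $F_4$ and $G_2$ the module $A$ is $\FF_2^2$, respectively $\FF_3$, and it is simple and nontrivial. So the first map is injective, and the second is surjective by Lemma \ref{image}. Counting dimensions gives the last two rows.

For $B_n$ the action on $A$ factors through $\sigma$, and $(1-w)A = \{0,e_1\}$ if $\sigma(w) = 1$. By Theorem \ref{K} we are free to choose the generators of $\Pi$, and we use the topological normal form of the double covering defined by $\sigma$. If $t_2>0$, we may assume that $\sigma$ vanishes on all $a_j,b_j$. Then \eqref{plus} is the sum of $A^{2g}$ and a complex $A\ra\FF_2^{t_2}\ra A$, in which the first map has the diagonal as image and the second is the sum. If $t_2 = 0$, we may assume that $a_1$ is the only generator on which $\sigma$ is nonzero. By \eqref{comm} the first handle contributes the cokernel and the kernel of $a_1-1$ on $A$, both of order $2$. The others contribute $A^{2g-2}$.

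\medskip

{\em Type $B_n$ and $\La = \ZZ^n$.} On the span of a cycle of a signed permutation $w$, the cokernel of $1-w$ is $\ZZ$ if the cycle is positive and $\ZZ/2$ if it is negative. So if $w$ has $k(w)$ negative cycles, summing the coordinates over each of them gives
\begin{equation} \label{cycles}
\big(\ZZ^n\cap(1-w)V\big)/(1-w)\ZZ^n\cong\FF_2^{k(w)}.
\end{equation}
Under this map $Q\cap(1-w)V$ corresponds to the vectors with sum $0$, and $(1-w)h$ goes to $(1,\ldots,1)$. Hence $C_+ = 0$, and $K_-$ consists of the vectors with sum $0$ in $\FF_2^k$, modulo $(1,\ldots,1)$. For $\la = e_1$ this is the classical result on double coverings \cite{Mu}.

\medskip

{\em Type $B_n$ and $\La = Q$.} Again $C_+ = 0$. By definition $K_-$ is the homology of
\begin{equation} \label{adjoint}
A\ra A^{2g}\oplus\bigoplus_i\frac{Q^*\cap V_i}{(1-w_i)Q}\ra A.
\end{equation}

\subsection{The local groups $B(w)$}

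\begin{lem} \label{B}
\begin{enumerate}
\item In type $A_n$ we have $B(w) = 0$ for all $w$.
\item In the types $B_n$ and $D_n$, the group $B(w)$ is $0$ if $k(w) = 0$, and is $(\ZZ/2)^{2\lfloor(k(w)-1)/2\rfloor}$ otherwise.
\item In type ADE write $w = s_{\beta_1}\cdots s_{\beta_l}$ with linearly independent roots, as is always possible \cite{Ca}, and let $Q_w = \sum\ZZ\beta_j$. Then $|B(w)| = [Q\cap(1-w)V:Q_w]^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lattice $Q^*$ is the projection of $\ZZ^{n+1}$, so $(1-w)Q^* = (1-w)\ZZ^{n+1}$. This is the primitive lattice of integral vectors with sum $0$ on each cycle. Part (2) follows from \eqref{cycles} and the sentence after it.

(3) A telescoping sum gives $(1-w)v = \sum_j(v,\beta_j')\beta_j$ with $\beta_j' = s_{\beta_l}\cdots s_{\beta_{j+1}}\beta_j$. The $\beta_j'$ form another basis of $Q_w$. So $1-w$ is the restriction map $Q^*\ra\Hom(Q_w,\ZZ)$ followed by an isomorphism onto $Q_w$. The image of the restriction map is $\Hom(Q\cap(1-w)V,\ZZ)$. Hence $[Q_w:(1-w)Q^*] = [Q\cap(1-w)V:Q_w]$.
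\end{proof}

In type $E_8$ we have $B(w) = Q/(1-w)Q$ if $w$ has no fixed vectors. This is $(\ZZ/2)^8$ for $w = -1$ and $(\ZZ/5)^2$ for $w$ of order $5$.

\section{The group $\Delta_\la$}

The first cohomology of Weyl groups with coefficients in a maximal torus was computed by H\"ammerli, Matthey and Suter \cite{HMS}. We need explicit cocycles, so we give a direct argument.

\subsection{Values on reflections}

Let $M$ be a stable lattice and $\xi: W\ra V/M^*$ a cocycle. For a reflection $s$ and $\mu\in M^s$ put $\xi(s;\mu) = (\mu,\xi(s))\in\QQ/\ZZ$.

\begin{lem} \label{inv}
{\em (a)} $\xi$ is a coboundary if and only if all $\xi(s;\mu)$ vanish.

{\em (b)} We have $\xi(wsw^{-1};w\mu) = \xi(s;\mu)$ for $\mu \in M^s$, and $\xi(s;(1+s)\mu) = 0$ for $\mu\in M$. In particular all $\xi(s;\mu)$ are killed by $2$.

{\em (c)} For orthogonal roots $\alpha,\gamma\in M$ of square length $2$ and $\mu\in M$ with $(\mu,\alpha),(\mu,\gamma)\in\ZZ$, we have $(\mu,\alpha)\,\xi(s_\gamma;\alpha) = (\mu,\gamma)\,\xi(s_\alpha;\gamma)$.
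\end{lem}

\begin{proof}
(a) The numbers vanish for a coboundary. Conversely, the annihilator of $M^s$ in $V/M^*$ is the image of the line $(1-s)V$. So for each simple reflection $s$ we can represent $\xi(s)$ by some $v_s\in(1-s)V$. The simple roots being independent, there is one $v$ with $(s-1)v = v_s$ for all of them.

(b) Use $\xi(wsw^{-1}) = w\xi(s)+(1-wsw^{-1})\xi(w)$ and $(1+s)\xi(s) = 0$.

(c) Pair the relation $(s_\alpha-1)\xi(s_\gamma) = (s_\gamma-1)\xi(s_\alpha)$ with $\mu$.
\end{proof}

\subsection{The cocycles}

Let $\eps: W\ra\ZZ/2$ be the sign character. For $\chi: W\ra\ZZ/2$ and $v\in V$ we write $\chi v$ for the function which is $0$ on $\ker\chi$ and $v$ elsewhere. In type ADE the group $Q^*/\La^*$ is dual to $\La/Q$, hence cyclic. If its order is even, let $z \in Q^*$ represent its element of order $2$.

We call $\la$ {\em exceptional} if $\La = Q$ and $R$ is $A_3 = D_3$ or $D_4$. In this case let $\beta$ be the central node of the Dynkin diagram of $R$. For an end node $\gamma$ put
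\begin{equation} \label{exc}
\xi_\gamma(s_\gamma) = \tfrac12(\varpi_\gamma+\beta), \qquad \xi_\gamma(s_\alpha) = \tfrac12\varpi_\gamma \quad\text{for the simple roots }\alpha\neq\gamma.
\end{equation}

\begin{prop} \label{H1}
The group $H^1(W,V/\La^*)$ is killed by $2$. It has the basis given below, and it vanishes in all cases not listed.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|}
\hline
type of $W$ & $\La$ & basis \\ \hline\hline
ADE & $[\La:Q]$ even & $\eps z$ \\ \hline
$B_2$ & $\ZZ^2$ & $\sigma h$ \\ \hline
$B_n$, $n\geq3$ & $\ZZ^n$ & $\sigma h,\ \eps h$ \\ \hline
$B_n$, $n\geq3$ & $Q^*$ & $\eps e_1$, and also $\sigma h$ if $n$ is odd \\ \hline
$A_3$, $B_3$ & $Q$ & $\xi_\gamma$ for one end $\gamma$ \\ \hline
$D_4$ & $Q$ & $\xi_{\alpha_3},\ \xi_{\alpha_4}$ \\ \hline
$B_4$ & $Q$ & $\xi_{\alpha_1}$ \\ \hline
\end{tabular}
\end{center}
For $B_3$ the cocycle \eqref{exc} is extended by $0$ on $-1$, and for $B_4$ by $0$ on the sign change of $e_4$.
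\end{prop}

\begin{proof}
For $B_1$ the group vanishes by Lemma \ref{inv}(a). For $B_2$, parts (a) and (b) show that a class is determined by $\xi(s_{e_2};e_1) \in \frac12\ZZ/\ZZ$, and this number is nonzero for $\sigma h$.

In the other cases put $W' = W(R)$. Let $\alpha$ be an end of the diagram of $R$ and $\beta$ its neighbour. The lattice $Q\cap\alpha^\perp$ is spanned by $(1+s_\alpha)\beta$ and the simple roots $\gamma\perp\alpha$. All reflections of $W'$ are conjugate. So by Lemma \ref{inv} the image of $\xi$ in $H^1(W',V/Q^*)$ is determined by the numbers
\begin{equation} \label{numbers}
\xi(s_\alpha;\gamma)\in\tfrac12\ZZ/\ZZ, \qquad \gamma\text{ simple},\ \gamma\perp\alpha.
\end{equation}

{\em Suppose that $\la$ is not exceptional.} We claim that these numbers vanish for a suitable $\alpha$. By Lemma \ref{inv}(c) it suffices to find $\mu\in\La$ with $(\mu,\gamma)$ odd and $(\mu,\alpha) = 0$. If $R\neq A_3,D_4$, choose $\alpha$ so that $\beta$ is adjacent to no other end, and let $\mu$ be a neighbour of $\gamma$ different from $\beta$. If $R = D_4$, then $\La\neq Q$, and by triality we may assume $\La\supset\ZZ^4$. For $\alpha = e_1-e_2$ and $\gamma = e_3\pm e_4$ take $\mu = e_3$. If $R = D_3$, then $\La\supset\ZZ^3$. For $\alpha = e_2-e_3$ we have $\gamma = (1+s_\alpha)e_2$, and Lemma \ref{inv}(b) applies. This proves the claim.

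After adding a coboundary, the reduction of $\xi$ modulo $Q^*$ therefore vanishes on the normal subgroup $W'$. It then takes values in $(V/Q^*)^{W'}$, which is zero, since $(v,\alpha)\alpha\in Q^*$ forces $(v,\alpha)\in\ZZ$. The long exact sequence now gives
$$ H^1(W,V/\La^*) = H^1(W,Q^*/\La^*). $$
In type ADE, and for $\La = \ZZ^n$ or $\La = Q$, the action on $Q^*/\La^*$ is trivial and we obtain $\Hom(W,Q^*/\La^*)$, as stated. In the remaining cases $\La = Q^*$, and we use
$$ 0\ra H^1(W/W',A)\ra H^1(W,A)\ra\Hom(W',A)^W. $$
The last term is the group of invariant $2$-torsion elements of $A$. For $F_4$ and $G_2$ it vanishes, and so does the first term, which is $H^1(S_3,\FF_2^2)$, respectively $H^1(\ZZ/2,\FF_3)$. For $B_n$ the last term is generated by the image of $\eps e_1$. If $n$ is even, $A$ is the regular $\FF_2$-representation of $W/W'$, and the first term vanishes. If $n$ is odd, $W/W'$ acts by $-1$ on $A = \ZZ/4$, and the first term has order $2$ and is generated by $\sigma h$.

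{\em Suppose that $\la$ is exceptional.} Vectors $u_\alpha\in Q^*$, indexed by the simple roots, define a cocycle $s_\alpha\mapsto\frac12u_\alpha$ of $W'$ in $V/Q^*$ if they respect the Coxeter relations. Written out, this means that all $(u_\alpha,\alpha)$ are even and that, modulo $2Q^*$,
\begin{align*}
(u_{\alpha'},\alpha)\,\alpha &\equiv (u_\alpha,\alpha')\,\alpha' && \text{if } (\alpha,\alpha') = 0,\\
u_\alpha+u_{\alpha'} &\equiv (u_\alpha,\alpha')\,\alpha+(u_{\alpha'},\alpha)\,\alpha' && \text{if } (\alpha,\alpha') = -1.
\end{align*}
The values \eqref{exc} satisfy these conditions, because the sum of two ends lies in $2Q^*$. Moreover, for distinct ends $\alpha,\alpha'$, the number $\xi_\gamma(s_\alpha;\alpha')$ is $\frac12$ if $\gamma\in\{\alpha,\alpha'\}$ and $0$ otherwise. So the $\xi_\gamma$ realize all nonzero values of \eqref{numbers}. This settles $A_3$ and $D_4$.

For $B_3$ and $B_4$, restriction embeds $H^1(W,V/Q^*)$ in the invariants of $H^1(W',V/Q^*)$, because $(V/Q^*)^{W'} = 0$. For $B_3$ we have $W = W'\times\{\pm1\}$, and $\xi_\gamma$ extends as stated since $2\xi_\gamma = 0$. For $B_4$ the sign change of $e_4$ interchanges the cocycles $\xi_{\alpha_3}$ and $\xi_{\alpha_4}$ and fixes $\xi_{\alpha_1}$. So among the three nonzero classes exactly $\xi_{\alpha_1}$ extends, in the stated way.
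\end{proof}

\begin{cor} \label{delta}
The group $\Delta_\la$ vanishes except in the following cases.
\begin{enumerate}
\item In type ADE with $[\La:Q]$ even and $H = 1$, it is generated by $\eps z$.
\item In type $B_n$ with $\La = \ZZ^n$, it consists of the classes $\chi h$ of Proposition \ref{H1} with $\chi(H) = 0$.
\item In type $B_n$ with $\La = Q^*$, it is generated by $\sigma h$ (if $n$ is odd) and $\eps e_1$ (if $H = 1$).
\item If $\la$ is exceptional, it consists of the classes with $\xi(s;\la) = 0$ for all reflections $s\in H$. It vanishes if $\la$ is a root of $R$.
\end{enumerate}
In particular $\Delta_\la = 0$ in the cases named in part (1) of the Main Theorem.
\end{cor}

\begin{proof}
The group $H$ is generated by reflections. In (1) we have $(\la,z)\notin\ZZ$, since $\la$ generates $\La/Q$. In (2) the coordinate sum of $\la$ is odd, so $(\la,h)\notin\ZZ$. In (3) we have $\la\in h+\ZZ^n$, so $\sigma(H) = 0$ and $(\la,e_1)\notin\ZZ$. In (4), the highest root $\theta$ is orthogonal to a simple root different from $\gamma$, and $(\theta,\varpi_\gamma) = 1$.

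Let $\la$ be fundamental. If it is exceptional, it is a root of $R$. In type ADE we have $H\neq1$. In case (2) the group $H$ contains a sign change, and also a transposition if $n\geq3$. In case (3) we have $\la = h$ and $H\neq1$. This gives the last assertion.
\end{proof}

\section{Proof of the main theorem}

We now have $N\subset N_\la$, where $(N_\la,q\omega)$ is the polarized lattice of $P_\la$, the type of $N$ is given by $K_\pm$, and $\Xi = N_\la/N\subset\Delta_\la$. It remains to express $\Xi$ and the data of Proposition \ref{over} in terms of the monodromy.

We represent each $\xi\in\Delta_\la$ by a sum of distinct cocycles from the table of Proposition \ref{H1}. A {\em lift} of $\xi$ is an element $x\in C$ such that
$$ x(\gamma)\equiv\xi(\rho(\gamma)) \bmod\La^* \ \text{ for } \gamma = a_j,b_j,c_i, \qquad\text{and}\qquad \partial x\in Q. $$
Modulo $F\cap F'$ there are only finitely many lifts. The cocycle $2\xi$ is $0$ or the coboundary of $h$. Hence $2x\in F+\delta Q^*$, and $2x$ defines a class in $K_-$.

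\begin{thm} \label{maintheo}
Let $\pi$ be any $W$-Galois covering and $\la\neq0$. The type of $L_Y|P_\la$ is $q$ times the type obtained from $(m_1,\ldots,m_f)$ by the rule of Proposition \ref{over}, applied with the following data.
\begin{enumerate}
\item $\Xi$ is the group of those $\xi\in\Delta_\la$ which have a lift.
\item Let $0\neq\xi\in\Xi$. If $\xi$ has a lift $x\in F'$, then $\nu(\xi)$ is the least $\nu\geq1$ such that the class of $x$ in $K_+$ is not in $2^\nu K_+$. Otherwise $-\nu(\xi)$ is the minimum, over all lifts $x$, of the $2$-adic valuation of the order of $2x$ in $K_-$.
\item If the basis in Proposition \ref{over} consists of two elements with the same value $\nu$, then $\nu\leq1$. The condition $v_2(\omega(x_1,x_2)) = \nu-2$ may then be tested by inserting lifts into \eqref{cup}. For $\nu = 1$ one takes lifts in $F'$, and for $\nu\leq0$ lifts attaining the minimum in (2).
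\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{type} and Theorem \ref{K}, the numbers $m_j$ of the Main Theorem exist, are unique, and form the type of $N$. By Propositions \ref{lattice} and \ref{H1}, we may apply Proposition \ref{over} to $N' = N_\la$.

\medskip
{\bf (1)} By Lemma \ref{facts}(a), every lift is congruent modulo $F\cap F'$ to a cocycle, which is again a lift. So (1) follows from Proposition \ref{lattice}. We also see that the lifts of $\xi$ give exactly the representatives of $\xi$ in $N_\la$, up to $[F\cap F']\subset N\cap N^*$.

\medskip
{\bf (2)} We view $\Xi$ and $K_+ = (N+N^*)/N$ as subgroups of $E/N$. For $\nu\geq1$, the inequality $\nu(\xi)\geq\nu$ says that $\xi\in2^{\nu-1}K_+$. For $\nu\leq0$, it says that for some representative $x$ the class of $2^{-\nu}\cdot2x$ in $K_- = (N+N^*)/N^*$ has odd order. So we only have to show that $\xi\in K_+$ if and only if $\xi$ has a lift in $F'$.

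One direction is clear. Suppose $0 \neq \xi\in K_+$. Then $K_+\neq0$, so we are in case (2) of Lemma \ref{norm} and $\la$ is not exceptional. Thus $\xi$ has values in $Q^*/\La^*$. There are a cocycle $x\in F'$ and $v\in V$ with $x\equiv\xi+\delta v$ modulo $\La^*$. Then $Iv\subset Q^*$, so $v\in(IQ)^* = Q^*$. By Lemma \ref{facts}(c), either $x$ or $x-\delta v$ is a lift in $F'$.

\medskip
{\bf (3)} Adding optimal representatives shows $\nu(\xi_1+\xi_2)\geq\nu$. By maximality, all three nonzero elements of $\Xi$ have the value $\nu$. If $K_+ = 0$, then $\nu\leq0$. By Proposition \ref{H1}, the only case with $|\Xi| = 4$ and $K_+\neq0$ is $B_n$ with $n$ odd and $\La = Q^*$. There $W$ acts trivially on $A/2A$. Reducing the components in \eqref{plus} modulo $2A$ gives a homomorphism on $K_+$ which kills $2K_+$, but does not kill a lift of $\sigma h$. So $\nu = \nu(\sigma h)\leq1$.

Since $|\Xi| = 4$, we are in case (2) of Lemma \ref{norm}. Put $F_0 = Q^{2g}\oplus\bigoplus(1-w_i)Q\subset F\cap F'$. By Lemma \ref{image}, $\partial F_0 = IQ = Q$. So the chosen lifts become cocycles after adding elements of $F_0$, and these cocycles are optimal representatives.

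Let $y\in F_0$, and let $x\in C$ have values in $Q^*$. Then every term of \eqref{cup} is an integer, both for $\omega(y,x)$ and for $\omega(x,y)$. This is evident except for the terms $(u_i,y(c_i))$ of $\omega(x,y)$. For these write $y(c_i) = (w_i-1)u_i'$ with $u_i'\in Q$; then $(u_i,y(c_i)) = -(w_i^{-1}x(c_i),u_i')\in\ZZ$.

If $\la$ is not exceptional, the lifts have values in $Q^*$, so they compute $\omega$ modulo $\ZZ$, and $\nu\leq1$. If $\la$ is exceptional, they have values in $\frac12Q^*$, so they compute $\omega$ modulo $\frac12\ZZ$, and $\nu\leq0$. In both cases this decides whether the valuation is $\nu-2$.
\end{proof}

Together with Corollary \ref{delta}, this proves the Main Theorem. We end by making it explicit in some cases, beginning with those of \cite{LP}.

\begin{cor} \label{corLP}
Let $(W,\la)$ be one of the following pairs, and let $\pi$ be arbitrarily ramified.
\begin{center}
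\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}
\hline
type of $W$ & $\la$ & $q$ & $A$ \\ \hline\hline
$A_n$, $n \geq 2$ & $\varpi_i$, $\gcd(i,n+1) = 1$ & $\binom{n-1}{i-1}$ & $\ZZ/(n+1)$ \\ \hline
$D_n$, $n$ odd & $\varpi_{n-1},\varpi_n$ & $2^{n-3}$ & $\ZZ/4$ \\ \hline
$E_6$ & $\varpi_1,\varpi_6$ & $6$ & $\ZZ/3$ \\ \hline
$E_7$ & $\varpi_7$ & $12$ & $\ZZ/2$ \\ \hline
$E_8$ & $\varpi_8$ & $60$ & $0$ \\ \hline
\end{tabular}
\end{center}
Then $L_Y|P_\la$ has type $(qm_1,\ldots,qm_f)$ with $K_+ = A^{2g}$ and $K_- = \bigoplus B(w_i)$. It is $q$ times a polarization if and only if all the lattices $Q_{w_i}$ are primitive in $Q$. In that case the kernel of this polarization is $A^{2g}$.
\end{cor}

\begin{proof}
These weights are fundamental and generate $A$, so $\La = Q^*$ and $\Delta_\la = 0$. The $m_j$ are integers if and only if $K_- = 0$. Now use Lemma \ref{B}(3).
\end{proof}

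\begin{cor} \label{corADE}
Let $W$ be of type ADE, with $H = 1$ and $[\La:Q]$ even, and write $\nu = \nu(\eps z)$.
\begin{enumerate}
\item If all $w_i$ are even, then $|\Xi| = 2$. We have $\nu = v_2[\La:\La\cap\La^*]$ if this number is positive, and $\nu = -v_2[\La^*:\La\cap\La^*]$ otherwise.
\item If some $w_i$ is odd, then $|\Xi| = 2$ if and only if there are $x_i\in V_i\cap(\eps(w_i)z+\La^*)$ with $\sum x_i\in Q$. Then $-\nu$ is the least $2$-adic valuation of the order of $(2x_i)$ in $\cH$, taken over all such tuples.
\end{enumerate}
For every nonexceptional weight in the types ADE, $F_4$ and $G_2$, the type of $L_Y|P_\la$ depends only on $g$ and the conjugacy classes of the $w_i$.
\end{cor}

\begin{proof}
Let $y\in z+\La^*$. If $A$ is cyclic, then $2y$ generates $\La^*/Q$ at the prime $2$. Otherwise $A = (\ZZ/2)^2$, so $2y\in Q$ and $[\La:Q] = [\La^*:Q] = 2$. Recall also that $\partial x\equiv\sum x(c_i)$ modulo $Q$.

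(1) There are lifts with all $x(c_i) = 0$. If the cyclic group $(\La+\La^*)/\La^*$ has even order $a$, we can take $z\in\La$. Then $\eps z$ is an element of order $2$ of $K_+ = (\ZZ/a)^{2g}$, and $\nu = v_2(a)$. Otherwise $\eps z\notin K_+$, and $\La = \La^*$ if $A$ is not cyclic. Since $\eps$ is nonzero on some $a_j$ or $b_j$, the corresponding component of $2x$ generates $\La^*/(\La\cap\La^*)$ at the prime $2$, for every lift $x$. This gives the second value.

(2) The criterion is Theorem \ref{maintheo}(1). No lift lies in $F'$, since $(1-w_i)\La\subset\La^*$. Consider the projection $\cH\ra\La^*/Q$ to a component with $w_i$ odd. By the first paragraph it shows that, at the prime $2$, the order of $(2x_i)$ is a multiple of the orders of the other components of $2x$ in $K_-$.

Finally, replace $w_i$ by $uw_iu^{-1}$. Then $u$ identifies the old local groups with the new ones. In type ADE it respects all the maps and conditions above, because $u$ acts trivially on $A$. For $F_4$ and $G_2$ the assertion is clear from the table.
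\end{proof}

\begin{cor} \label{corspin}
Let $\la = h$ be the spin weight of $B_n$ with $n\geq3$ odd, so that $q = 2^{n-2}$. Then $\Xi\neq0$ if and only if no $w_i$ with $\sigma(w_i) = 1$ has a positive cycle of odd length. In that case $\nu(\sigma h) = 1$ if $t_2 = 0$. If $t_2>0$, then $\nu(\sigma h) = 0$ when all negative cycles of these $w_i$ have odd length, and $\nu(\sigma h) = -1$ otherwise.
\end{cor}

\begin{proof}
Here $\Delta_\la = \{0,\sigma h\}$. As $\La^* = Q$, the condition $\partial x\in Q$ is automatic. If $\sigma(w) = 1$, then $w$ has a negative cycle, and $(1-w)V$ meets $h+Q$ if and only if all positive cycles have even length.

If $t_2 = 0$ there is a lift in $F'$, and $\nu(\sigma h)\leq1$ by the argument in the proof of Theorem \ref{maintheo}(3). If $t_2>0$ there is none, since $(1-w_i)Q^*\subset\ZZ^n$. By \eqref{cycles}, the component of $2x-\delta h$ in $B(w_i)$ vanishes if $\sigma(w_i) = 0$. If $\sigma(w_i) = 1$, it is the vector with entries $l+1$ modulo $2$, where $l$ runs through the lengths of the negative cycles.
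\end{proof}

For $n = 3$ and simple ramification with $t_2>0$ we get $\Xi = 0$, $K_- = 0$ and $K_+ = (\ZZ/4)^{2g}\oplus(\ZZ/2)^{t_2-2}$, in agreement with \cite[Theorem 2]{KL}.

\begin{rem} \label{weil}
The last assertion of Corollary \ref{corADE} fails in type $B_n$. Let $n = 3$, let $\la = (2,1,0)$, and let $\pi$ be \'etale. Then $\La = \ZZ^3$, $q = 40$ and $K_\pm = 0$. The group $\Delta_\la$ is generated by $\chi h$, where $\chi = \eps+\sigma$ is the sign of the underlying permutation. For $x\equiv\chi h$ modulo $\ZZ^3$, formula \eqref{comm} gives
$$ \partial x\equiv\sum_j\big(\chi(a_j)\sigma(b_j)+\chi(b_j)\sigma(a_j)\big)\,e_1 \mod Q. $$
The coefficient is the Weil pairing of the $2$-torsion points of $\Jac(X)$ defined by $\chi$ and $\sigma$. So the type is $(20,40,\ldots,40)$ if this pairing is trivial, and $(40,\ldots,40)$ otherwise.

Both cases occur on every curve of genus $g\geq4$. Send $a_1,a_2,a_3$ to the simple reflections. Send $(a_4,b_4)$ either to $(1,1)$ or to the commuting pair $(s_{e_3},s_{e_1-e_2})$, and all other generators to $1$. For the weight $e_1$ both coverings give the type $(2,\ldots,2)$. Kanev and Lange \cite[Introduction]{KL} ask whether the type for one weight determines the types for the others. This example shows that in general it does not.
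\end{rem}

\begin{thebibliography}{GHJW}

\bibitem[Bo]{Bo} N. Bourbaki: Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6, Hermann (1968)

\bibitem[CLRR]{CLRR} A. Carocca, H. Lange, R. E. Rodr\'iguez, A. M. Rojas: Prym-Tyurin varieties via Hecke algebras, arXiv:0805.4563

\bibitem[Ca]{Ca} R. W. Carter: Conjugacy classes in the Weyl group, Compositio Math. 25 (1972), 1-59

\bibitem[DW]{DW} M. Dettweiler, S. Wewers: Variation of parabolic cohomology and Poincar\'e duality, arXiv:math/0411119

\bibitem[DP]{DP} R. Donagi, T. Pantev: Langlands duality for Hitchin systems, Invent. Math. 189 (2012), 653-735

\bibitem[GHJW]{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein: Group systems, groupoids, and moduli spaces of parabolic bundles, Duke Math. J. 89 (1997), 377-412

\bibitem[HMS]{HMS} J.-F. H\"ammerli, M. Matthey, U. Suter: Automorphisms of normalizers of maximal tori and first cohomology of Weyl groups, J. Lie Theory 14 (2004), 583-617

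\bibitem[K]{K} V. Kanev: Spectral curves and Prym-Tjurin varieties I, in Abelian varieties (Egloffstein 1993), de Gruyter (1995), 151-198

\bibitem[KL]{KL} V. Kanev, H. Lange: Polarization types of isogenous Prym-Tyurin varieties, arXiv:0707.0364

\bibitem[LP]{LP} H. Lange, C. Pauly: Polarizations of Prym varieties for Weyl groups via abelianization, J. Eur. Math. Soc. 11 (2009), 315-349, arXiv:math/0702055

\bibitem[LR]{LR} H. Lange, A. M. Rojas: A Galois-theoretic approach to Kanev's correspondence, arXiv:0707.2441

\bibitem[LMN]{LMN} Y. Len, S. Molcho, N. Nabijou: Hodge integrals on admissible covers and tautological projections of Prym classes, arXiv:2609.17703

\bibitem[Mu]{Mu} D. Mumford: Prym varieties I, in Contributions to Analysis, Academic Press (1974), 325-350

\bibitem[P]{P} Y. Pandey: Prym subvarieties of Jacobians via Schur correspondances between curves, arXiv:0904.4563

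\bibitem[RR]{RR} R. E. Rodr\'iguez, A. M. Rojas: Decomposing abelian varieties into simple factors: algorithms and applications, arXiv:2404.14555

\end{thebibliography}

\end{document}
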